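# Streaming Reconstruction on Trees: Memory Lower Bounds and a Cube-Root Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the reconstruction problem, a bit is broadcast down a $d$-ary tree through binary symmetric channels of correlation $\theta$ and must be estimated from the $N$ leaves. Belief Propagation succeeds exactly when $d\theta^2>1$, the Kesten–Stigum bound. Jain, Koehler, Liu and Mossel (2019) showed that bounded-alphabet algorithms which mirror the tree fail just above this bound. We study the memory needed by an *arbitrary* algorithm that reads each leaf once. Near the Kesten–Stigum bound, $(\frac12-o(1))\log_2N$ bits are necessary in every reading order, and this is tight. When the leaves arrive in depth-first order, there is a second phase transition at $\theta\approx d^{-1/3}$. If $d\theta^3>1$, then $\log_2\log N+O(1)$ bits suffice to approach the accuracy of Belief Propagation. If $d\theta^3<c/\log d$, then any constant advantage over guessing requires $\Omega(\log N)$ bits.

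## 1 Introduction

This paper asks how much memory is needed to match the statistical power of Belief Propagation on a tree. The main results (Theorems 2–4) answer this for general one-pass algorithms, asymptotically near the critical point and asymptotically at large degree. They give an unconditional gap, polynomial in the degree, between the information-theoretic threshold and the small-memory threshold.

**Belief Propagation and its memory:** Belief Propagation (BP) computes the posterior of the root by passing real numbers up the tree. Evans, Kenyon, Peres and Schulman (2000) conjectured that no recursive algorithm with a bounded alphabet reaches the BP threshold. Mossel (1998) treated symmetric one-bit rules. Jain et al. (2019) proved the conjecture on regular trees for rules that depend only on the level. These results constrain the shape of the computation, since every vertex must summarize its own subtree.

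**Lower bounds in restricted models of computation:** The standard model of bounded memory is the branching program, which limits the number of states and nothing else. Raz (2018) proved memory lower bounds for learning in this model, from independent samples. For reconstruction on trees, lower bounds are known for shallow circuits (Moitra, Mossel and Sandon, 2020) and low-degree polynomials (Koehler and Mossel, 2022; Huang and Mossel, 2024). Reading the leaves from left to right is also natural when the tree is used as a model of language (Gaitonde et al., 2026). We know of no earlier memory lower bound for reconstruction that covers general streaming algorithms.

**The coin problem:** The closest earlier work concerns deciding the sign of the bias of $n$ *independent* coins (Hellman and Cover, 1970; Brody and Verbin, 2010; Braverman, Garg and Woodruff, 2020). Braverman, Garg and Zamir (2021) showed that the memory required drops from $\Omega(\log n)$ to $O(\log\log n)$ as the bias passes $n^{-1/3}$. The same exponent governs the maximum overhang problem (Paterson et al., 2009). The exponent $1/3$ in this paper has the same origin.

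The leaves of a tree, however, are strongly dependent at every scale. Evans et al. (2000) showed that they can be generated from independent noisy copies of the root, but that simulation itself uses memory at every level. So it does not transfer the sharp bounds for coins.

**Our results:** We prove that the dependence between leaves does not help, up to lower-order terms, in the two regimes above. In both, the optimal number of states on a tree of height $h$ is about $\max\{1,(d\theta^3)^{-h}\}$. With fewer states the advantage tends to zero. With slightly more, it comes arbitrarily close to that of BP.

### 1.1 Broadcasting on trees

Consider the $d$-ary tree of height $h$, with $d\ge2$, root $\rho$ and $N=d^h$ leaves. The root spin $X_\rho\in\{\pm1\}$ is uniform. Each other vertex independently agrees with its parent with probability $(1+\theta)/2$, where $0<\theta<1$. The *advantage* of a $\{\pm1\}$-valued function $F$ of the leaves is
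$$\mathrm{Adv}(F)=\mathbf E[X_\rho F].$$
BP maximizes the advantage. Let $\mathrm{Adv}^*$ be the limit of the maximum as $h\to\infty$.

**Theorem 1** (Kesten and Stigum, 1966; Bleher, Ruiz and Zagrebnov, 1995). *$\mathrm{Adv}^*>0$ if and only if $d\theta^2>1$.*

We write $\tau=d\theta^2-1$. Logarithms without a base are natural.

### 1.2 Streaming algorithms for reconstruction

A *streaming algorithm of width $w$* reads the leaves in a fixed order and has at most $w$ states at each time. Its next state is an arbitrary function of the time, the current state and the current leaf. Its output is a function of the last state. It uses $\log_2w$ bits of memory. The algorithm is *depth-first* if the leaves of every subtree are read consecutively.

A *read-once branching program* is more general. It is a directed acyclic graph with one source and with sinks labelled $\pm1$. Each other node $n$ queries a leaf $\ell(n)$ and has a successor $n_\pm$ for each answer. No path queries a leaf twice. The *size* is the number of query nodes. A streaming algorithm of width $w$ is such a program of size at most $wN$, but a general program may also choose its reading order adaptively.

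Randomization does not increase the advantage in either model, since the coins can be fixed.

### 1.3 Limitations of bounded memory algorithms

**Theorem 2** (any order). *There is an absolute constant $C$ such that, whenever $\tau\ge0$ and $h\ge1$, every read-once branching program of size $S$ satisfies*
$$|\mathrm{Adv}|^3\le(2h)^C\,e^{C\tau h}\,\theta^{3h}\,S .$$

**Theorem 3** (depth-first order). *There is an absolute constant $C$ such that, for all $d,\theta,h$, every depth-first streaming algorithm of width $w$ satisfies*
$$|\mathrm{Adv}|^3\le w\,\big(C\,d\theta^3\log d\big)^h .$$

**Theorem 4** (achievability). *Let $d\theta^2>1$ and $\eta>0$. There is $K_0=K_0(d,\theta,\eta)$ such that for every $h\geq1$ some depth-first streaming algorithm has advantage at least $\mathrm{Adv}^*-\eta$ and width at most*
$$K_0h\quad\text{if }d\theta^3>1,\qquad\qquad K_0e^{\eta h}(d\theta^3)^{-h}\quad\text{if }d\theta^3\le1 .$$

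Define the *memory exponent* $\mathfrak m(d,\theta)$ as the infimum of those $\alpha\ge0$ for which streaming algorithms of width $N^\alpha$ keep their advantage bounded away from zero as $h\to\infty$. Define $\mathfrak m_{\rm DF}$ in the same way for depth-first algorithms. The three theorems immediately give the following.

**Corollary 5.** *Let $d\theta^2>1$ and $\mathfrak m_*=\max\{0,\log_d\frac1{d\theta^3}\}$. Then*
$$\mathfrak m_*-\frac{C\tau}{\log d}\le\mathfrak m\le\mathfrak m_{\rm DF}\le\mathfrak m_*,\qquad \mathfrak m_{\rm DF}\ge\mathfrak m_*-\frac{\log(C\log d)}{\log d}.$$
*In particular:*

1. *For every fixed $d$, $\mathfrak m\to\frac12$ as $d\theta^2\downarrow1$.*
2. *If $\theta=d^{-\beta}$ with $0<\beta<\frac12$, then $\mathfrak m_{\rm DF}\to\max\{0,3\beta-1\}$ as $d\to\infty$.*

So the root becomes recoverable at $\theta=d^{-1/2}$, while depth-first recovery with $o(\log N)$ bits begins only at $d^{-1/3}$, up to a factor $O((\log d)^{1/3})$.

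We conjecture that $\mathfrak m=\mathfrak m_*$ for all $d$ and $\theta$, but we do not prove this. Our bounds also do not imply those of Jain et al. (2019), since a bounded-alphabet recursion may hold messages at every level and so use $\Theta(\log N)$ bits when run on a stream.

**Organization:** Section 2 proves Theorem 2 by a reduction to independent bits. Section 3 proves Theorem 3 by a method that also works far from criticality. Its main lemma is proved in Appendix A. Appendix B proves Theorem 4.

## 2 Impossibility of small-memory reconstruction near criticality

We write the effect of flipping the root as an average of small shifts of product measures. Near criticality each leaf is shifted by about $\theta^h$, and a bound for independent bits finishes the proof.

We identify a function $F$ of the leaves with its multilinear extension. Thus $F(W)$ is its expectation on independent bits with means $W_\ell$.

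### 2.1 A direct bound for independent bits

The next lemma is a martingale form of the argument of Paterson et al. (2009), which plays the second moment of a distribution against its spread. See also Braverman, Garg and Zamir (2021).

**Lemma 6.** *Let a read-once branching program compute $F$. Let $W\in\{-1,0,1\}^N$, and let $v_\ell\ge0$ vanish unless $W_\ell=0$. Then*
$$\sum_\ell v_\ell\,|\partial_\ell F(W)|\le\Big(\sum_n v_{\ell(n)}^3\Big)^{1/3},$$
*where $n$ ranges over the query nodes.*

*Proof.* Run the program on independent bits with means $W$. Let $p_n$ be the probability of visiting $n$, let $u(n)$ be the expected output from $n$, and let $\sigma_n=\frac12|u(n_+)-u(n_-)|$. The leaves queried before $n$, at $n$ and after $n$ are distinct. Hence the run is a Markov chain, and
$$|\partial_\ell F(W)|\le\sum_{n:\,\ell(n)=\ell}p_n\sigma_n .$$

Call $n$ *free* if $W_{\ell(n)}=0$. List the nodes in topological order, and at time $k$ advance the run if it is at the $k$-th node. The value of $u$ at the current node is then a martingale ending in $\{\pm1\}$. Orthogonality of its increments gives $\sum_{\rm free}p_n\sigma_n^2\le1$.

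Now take two independent runs. The distance between their martingales is a submartingale that starts at $0$ and ends with mean at most $1$. With probability $p_n^2$ both runs visit a given free node $n$, and then the distance increases by $\sigma_n$ in expectation. So $\sum_{\rm free}p_n^2\sigma_n\le1$.

Finally apply Hölder's inequality to $v_{\ell(n)}\,p_n\sigma_n=v_{\ell(n)}\,(p_n\sigma_n^2)^{1/3}(p_n^2\sigma_n)^{1/3}$. ∎

### 2.2 Flipping the root as a flow on the leaves

Assume $\theta\le3/4$. Set $\kappa=(1-\theta)/2\ge1/8$ and $\theta'=\theta/(1-\kappa)\le6/7$.

We generate each leaf in two stages. Given its parent's spin $x$, first draw $W_\ell\in\{-1,0,1\}$ with
$$\Pr(W_\ell=0)=\kappa,\qquad\Pr(W_\ell=\pm1)=\tfrac12(1-\kappa)(1\pm\theta'x).$$
Then draw the leaf with mean $W_\ell$. Since $\mathbf E[W_\ell\mid x]=\theta x$, the leaves have the correct law.

For a vertex $y$, let $W_y$ be the part of $W$ below $y$, and let $\pi_y$ be its law. Put $\mu_y=\theta'W_y$ if $y$ is a leaf. Otherwise put $\mu_y=\theta m_y$, where $m_y=\mathbf E[X_y\mid W_y]$. Given that the parent of $y$ has spin $x$, the law of $W_y$ is $(1+x\mu_y)\pi_y$. Each $\mu_y$ has a symmetric distribution, and $|\mu_y|\le6/7$.

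Suppose $y$ has children $1,\dots,d$. Write $\mathbf E_\otimes$ for expectation under $\pi_1\otimes\dots\otimes\pi_d$, and set
$$Z=\frac12\Big[\prod_j(1+\mu_j)+\prod_j(1-\mu_j)\Big],\qquad\Gamma_i=\frac12\int_{-1}^1\prod_{j\ne i}(1+t\mu_j)\,dt .$$
Bayes' rule and differentiation of $\prod_j(1+t\mu_j)$ give
$$\pi_y=Z\cdot(\pi_1\otimes\dots\otimes\pi_d),\qquad m_yZ=\frac12\Big[\prod_j(1+\mu_j)-\prod_j(1-\mu_j)\Big]=\sum_i\mu_i\Gamma_i. \tag{1}$$

Define *velocities* recursively. For a leaf, $v_{\ell,\ell}=(\theta/\kappa)\mathbf 1\{W_\ell=0\}$. For a leaf $\ell$ below child $i$ of $y$,
$$v_{y,\ell}=\theta\,\frac{\Gamma_i}{Z}\,v_{i,\ell}.$$
These are nonnegative and vanish unless $W_\ell=0$.

**Lemma 7.** *For every multilinear function $F$ of the leaves below $y$,*
$$\mathbf E_{\pi_y}[\mu_yF(W_y)]=\mathbf E_{\pi_y}\sum_\ell v_{y,\ell}\,\partial_\ell F(W_y).$$

*Proof.* At a leaf, both sides equal $\theta\,\partial_\ell F$. At an internal vertex, (1) shows that the left side is $\theta\sum_i\mathbf E_\otimes[\mu_i\Gamma_iF]$. The factor $\Gamma_i$ does not depend on $W_i$. Applying the induction hypothesis to child $i$, with the other coordinates fixed, gives $\theta\sum_i\sum_{\ell\text{ below }i}\mathbf E_\otimes[\Gamma_iv_{i,\ell}\,\partial_\ell F]$. By (1), this is the right side. ∎

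Let $b_j=d\,\mathbf E\mu_y^2$ for a vertex $y$ at height $j$.

**Lemma 8.** *There is an absolute constant $C_0$ such that, for $y$ at height $k$,*
$$\mathbf E_{\pi_y}v_{y,\ell}^3\le64\,\theta^{3(k+1)}\exp\Big(C_0\sum_{j<k}b_j\Big).$$

*Proof.* At a leaf, the left side is $\theta^3/\kappa^2\le64\theta^3$. At an internal vertex, it equals $\theta^3\,\mathbf E_\otimes[v_{i,\ell}^3\,\Gamma_i^3/Z^2]$.

Fix $W_i$ and write $a=\mu_i$. The weighted AM–GM inequality gives
$$Z^2\ge\prod_{j\ne i}(1+\mu_j)^{1+a}(1-\mu_j)^{1-a}.$$
Combining this with Jensen's inequality for $\Gamma_i^3$,
$$\frac{\Gamma_i^3}{Z^2}\le\frac12\int_{-1}^1\prod_{j\ne i}g_{t,a}(\mu_j)\,dt,\qquad g_{t,a}(\mu)=\frac{(1+t\mu)^3}{(1+\mu)^{1+a}(1-\mu)^{1-a}} .$$
We have $g_{t,a}(0)=1$, and $g_{t,a}''$ is bounded by an absolute constant when $|t|,|a|\le1$ and $|\mu|\le6/7$. Since $\mathbf E\mu_j=0$, it follows that $\mathbf Eg_{t,a}(\mu_j)\le1+C_0\mathbf E\mu_j^2$. So the average of $\Gamma_i^3/Z^2$ over the other children is at most $e^{C_0b_{k-1}}$, whatever $W_i$ is. Induction completes the proof. ∎

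**Lemma 9.** *If $\tau\ge0$, then $b_0\le2(1+\tau)$, and $b_j\le4\tau+4(1+\tau)/j$ for $j\ge1$.*

*Proof.* First, $b_0=d\theta\theta'\le2d\theta^2$.

Next we use a standard comparison with the erasure channel (see Gu, Roozbehani and Polyanskiy, 2020), whose proof we include. Let $\Pi=\prod_j(1-\mu_j^2)$. By (1), $Z^2(1-m_y^2)=\Pi$. By symmetry, $\mathbf E_\otimes[\Pi Z]=\mathbf E_\otimes\Pi$. Cauchy–Schwarz now gives
$$\mathbf E_{\pi_y}(1-m_y^2)=\mathbf E_\otimes[\Pi/Z]\ge\mathbf E_\otimes\Pi .$$
Therefore $b_{j+1}\le(1+\tau)\big(1-(1-b_j/d)^d\big)$.

For $z\in[0,1]$ we have $1-(1-z)^d\le dz/(1+\frac{d-1}2z)$. Indeed, the function $(1-z)^d(1+\frac{d-1}2z)-1+\frac{d+1}2z$ vanishes at $0$ and has derivative
$$\tfrac{d+1}2\big[1-(1-z)^{d-1}(1+(d-1)z)\big]\ge0.$$
Hence $b_{j+1}\le\phi(b_j)$, where $\phi(b)=4(1+\tau)b/(4+b)$ is increasing and at most $4(1+\tau)$. This gives the claim for $j=1$. At $b=4\tau+4(1+\tau)/j$ we have $\phi(b)=bj/(j+1)$, which gives the induction step. ∎

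### 2.3 Read-once programs fail near criticality

*Proof of Theorem 2.* If $\theta>3/4$, then $\tau>1/8$, and the bound is trivial for $C\ge8$. Otherwise $\theta\,\mathrm{Adv}=\mathbf E[\mu_\rho F(W)]$. By Lemma 7, Lemma 6 and Jensen's inequality,
$$\theta\,|\mathrm{Adv}|\le\mathbf E\Big(\sum_nv_{\rho,\ell(n)}^3\Big)^{1/3}\le\Big(S\max_\ell\mathbf Ev_{\rho,\ell}^3\Big)^{1/3}.$$
Lemma 9 gives $\sum_{j<h}b_j\le4\tau h+(1+\tau)(6+4\log h)$. Substituting this into Lemma 8 proves the theorem. ∎

## 3 Impossibility of small-memory reconstruction up to the cube-root threshold

When $d\theta^2$ is large, the children of a vertex nearly determine its spin. A flow that flips the spin must then pass through very unlikely configurations, which explains the factor $e^{C\tau h}$ in Theorem 2. To go further we use three ideas.

**Subtrees as kernels:** A subtree acts on the memory through one of two stochastic matrices, selected by its spin. We bound the difference between them directly, so we never need to compare an interpolated distribution of the leaves with the true one.

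**Charging exit states:** A subtree can be entered in many memory states, and these may share the work done inside it. We charge the cost to the exit states in a way that is additive over disjoint sets. Entry states that share work also share exit states.

**A multiscale form of Lemma 6:** The second moment and the spread again bound the total signal. We apply them separately to each dyadic size of martingale increment. Only $O(\log d)$ sizes matter.

**Preliminaries:** Fix a depth-first algorithm. For a vertex $x$, the *entry* and *exit* states are the memory states just before and just after its leaves are read. Let $T_x^\pm(a,a')$ be the probability of moving from entry state $a$ to exit state $a'$, given $X_x=\pm1$. Put
$$\bar T_x=\tfrac12(T_x^++T_x^-),\qquad\Delta_x=\tfrac12(T_x^+-T_x^-).$$
The rows of $\Delta_x$ sum to zero, and $|\Delta_x|\le\bar T_x$ entrywise. If the children of $x$ are $1,\dots,d$ in reading order, conditional independence gives
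$$T_x^\pm=(\bar T_1\pm\theta\Delta_1)\cdots(\bar T_d\pm\theta\Delta_d). \tag{2}$$
For a measure $\nu$, we write $\nu(f)=\int f\,d\nu$ and $|\nu|=\nu(1)$.

**Definition 10.** A finite measure $\nu$ on the exit states of $x$ *controls* $x$ if, for every entry state $a$ and every set $E$ of exit states,
$$|\Delta_x\mathbf 1_E(a)|^3\le\nu(E)\,\big(q(1-q)\big)^2,\qquad q=\bar T_x\mathbf 1_E(a).$$

The use of a dominating measure is modelled on Pisier's (1986) factorization theorem for summing operators. We do not need that theorem.

**Lemma 11.** *If $\nu$ controls $x$, then for every $f\ge0$, every constant $c\ge0$ and every $a$,*
$$|\Delta_xf(a)|\le\nu(f)^{1/3}\big(\bar T_x|f-c|(a)\big)^{2/3}.$$

*Proof.* Write $f=\int_0^\infty\mathbf 1\{f>t\}\,dt$ and $q_t=\bar T_x\mathbf 1\{f>t\}(a)$. Hölder's inequality bounds the left side by $\nu(f)^{1/3}\big(\int_0^\infty q_t(1-q_t)\,dt\big)^{2/3}$. Bound the integrand by $1-q_t$ for $t<c$ and by $q_t$ for $t\ge c$. ∎

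**Composition:** The next lemma says that reading $d$ subtrees in succession adds their costs, up to a logarithm. It is proved in Appendix A.

**Lemma 12.** *There is an absolute constant $A$ with the following property. Let $d\ge2$, and let $B_1,\dots,B_d$ be stochastic matrices that can be multiplied in this order. Let $\Delta_i$ have the shape of $B_i$ and zero row sums. Let $\nu_i$ be measures such that*
$$|\Delta_if(a)|\le\nu_i(f)^{1/3}\big(B_i|f-c|(a)\big)^{2/3}\qquad\text{for all }f\ge0,\ c\ge0,\ a. \tag{3}$$
*Given $u_d\ge0$, set $u_{i-1}=B_iu_i$ and $\Lambda=\sum_{i=1}^d\nu_i(u_i)$. Let $a_0,\dots,a_d$ be the Markov chain with kernels $B_i$ started at a fixed state, and let $M_i=u_i(a_i)$. Then*
$$\sum_{i=1}^d\mathbf E|\Delta_iu_i(a_{i-1})|\le A\,(\Lambda\log d)^{1/3}\big(\mathbf E|M_d-M_0|\big)^{2/3}.$$

**Passing through one level:** We now combine composition with the noise on the edges.

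**Lemma 13.** *Let $\theta\le1/2$. If the children of $x$ are controlled by $\nu_1,\dots,\nu_d$, then $x$ is controlled by a measure of mass at most $C\theta^3\log d\,\sum_i|\nu_i|$, with $C$ absolute.*

*Proof.* For $s\in[-1,1]$, let $B_i^s=\bar T_i+s\theta\Delta_i$. This matrix is stochastic and is at least $\bar T_i/2$ entrywise. By Lemma 11, condition (3) holds for $B_i^s$ with the measure $4\nu_i$. Define measures on the exit states of $x$ by
$$\nu^s=\sum_i\nu_iB^s_{i+1}\cdots B^s_d,\qquad\bar\nu=\frac12\int_{-1}^1\nu^s\,ds .$$
Each has mass $\sum_i|\nu_i|$.

Fix $a$ and $E$, and let $q(s)=B_1^s\cdots B_d^s\mathbf 1_E(a)$. By (2), $q(\pm1)=T_x^\pm\mathbf 1_E(a)$. Apply Lemma 12 with $u_d=\mathbf 1_E$. Then $\Lambda=4\nu^s(E)$ and $\mathbf E|M_d-M_0|=2q(s)(1-q(s))$. The product rule gives $q'(s)=\theta\sum_i\mathbf E[\Delta_iu_i(a_{i-1})]$, so
$$|q'(s)|\le C_1\theta\,\big(\nu^s(E)\log d\big)^{1/3}\big(q(s)(1-q(s))\big)^{2/3}. \tag{4}$$

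Let $\mathcal I$ be the set of $s$ for which $q(s)$ lies between $q(-1)$ and $q(1)$. Then $|q(1)-q(-1)|\le\int_{\mathcal I}|q'(s)|\,ds$. Put $\bar q=\frac12(q(1)+q(-1))$. The function $z(1-z)$ is concave and nonnegative on $[0,1]$, so $q(s)(1-q(s))\le2\bar q(1-\bar q)$ on $\mathcal I$. Integrating (4) over $\mathcal I$ and using Jensen's inequality,
$$|\Delta_x\mathbf 1_E(a)|^3\le C\theta^3\log d\cdot\bar\nu(E)\,\big(\bar q(1-\bar q)\big)^2 .$$
The measure $\bar\nu$ does not depend on $a$ or $E$, so $C\theta^3\log d\cdot\bar\nu$ controls $x$. ∎

*Proof of Theorem 3.* For $\theta>1/2$ the bound is trivial when $C$ is large. So let $\theta\le1/2$.

At a leaf, $|\Delta\mathbf 1_E(a)|\le\min(q,1-q)$, which is at most both $2q(1-q)$ and $\frac12$. Hence twice the counting measure controls the leaf, and its mass is at most $2w$. By Lemma 13, the root is controlled by a measure $\nu$ with
$$|\nu|\le2w\,(Cd\theta^3\log d)^h .$$
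Let $a$ be the initial state and $E$ the set of final states with output $+1$. Then $\mathrm{Adv}=2\Delta_\rho\mathbf 1_E(a)$. Since $q(1-q)\le\frac14$, we get $|\mathrm{Adv}|^3\le|\nu|/2$. ∎

## A Proof of Lemma 12

Throughout, $C$ denotes absolute constants that do not depend on $A$. Let $L=(\Lambda\log d)^{1/3}$ and $\Lambda_i=\nu_i(u_i)$. The sequence $M_i$ is a nonnegative martingale.

### A.1 Localization

For the chain started at time $j$ in state $a$, define
$$H(j,a)=\sum_{i>j}\mathbf E|\Delta_iu_i(a_{i-1})|,\qquad G(j,a)=\mathbf E|M_d-M_j| .$$
We prove $H\le AL\,G^{2/3}$ by downward induction on $j$. If $G=0$, then $H=0$ by (3). The claim is invariant under scaling $u_d$, so we may assume $G(j,a)=1$. Write $q=M_j$. Since $G=2\mathbf E(q-M_d)_+\le2q$, we have $q\ge\frac12$.

Let $\zeta$ be the first time $i>j$ at which $M_i<\frac1{16}$ or $|M_i-q|>32$. Set $\zeta=d$ if there is no such time. Put $G_\zeta=G(\zeta,a_\zeta)$, which is zero when $\zeta=d$.

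- If $M_\zeta<\frac1{16}$, then $G_\zeta\le2M_\zeta<\frac18$. This event contributes at most $\frac14$ to $\mathbf EG_\zeta^{2/3}$.
- The event $|M_\zeta-q|>32$ has probability at most $\frac1{32}$, by Doob's inequality. Also $\mathbf EG_\zeta\le\mathbf E|M_d-q|+\mathbf E|M_\zeta-q|\le2$. By Hölder's inequality, this event contributes at most $32^{-1/3}2^{2/3}=\frac12$.

By induction, the steps after $\zeta$ contribute at most $\frac34AL$ to $H(j,a)$.

For $i>j$, let $P_i(b)=\Pr(a_{i-1}=b,\ i\le\zeta)$. It remains to prove
$$\sum_{i,b}P_i(b)\,|\Delta_iu_i(b)|\le CL, \tag{5}$$
since we can then take $A=4C$. Whenever $P_i(b)>0$, the value $c=u_{i-1}(b)$ satisfies
$$c\ge\tfrac1{16},\qquad|c-q|\le32 .$$

### A.2 Second moment and spread

Let $\xi_i=M_i-M_{i-1}$ and $\psi(z)=\sqrt{1+(z-q)^2}$. For $|c-q|\le32$ and all real $\xi$,
$$\psi(c+\xi)-\psi(c)-\psi'(c)\xi\ge C^{-1}\min(\xi^2,|\xi|).$$
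Since $\psi$ is convex and $\mathbf E\psi(M_d)-\psi(q)\le G=1$, it follows that
$$\sum_i\mathbf E\big[\mathbf 1\{i\le\zeta\}\min(\xi_i^2,|\xi_i|)\big]\le C. \tag{6}$$

For two states $b,\tilde b$ at time $i-1$, let $U,\tilde U$ be the values of $u_i$ after independent steps from them. Let $c,\tilde c$ be their means, and put
$$J_i(b,\tilde b)=\mathbf E|U-\tilde U|-|c-\tilde c|\ge0 .$$
These are the conditional increments of the distance between two independent copies of $M$. That distance ends with mean at most $2G$. Hence
$$\sum_i\sum_{b,\tilde b}P_i(b)P_i(\tilde b)\,J_i(b,\tilde b)\le2. \tag{7}$$
If $c\le\tilde c$, then $J_i=2\mathbf E(U-\tilde U)_+$. Jensen's inequality gives
$$J_i\ge2\mathbf E(U-\tilde c)_+\qquad\text{and}\qquad J_i\ge2\mathbf E(c-\tilde U)_+. \tag{8}$$

### A.3 Large and small increments

Let $\Sigma=\{2^{-7},2^{-8},\dots,\sigma_0\}$, where $\sigma_0=2^{-7-\lceil\log_2d\rceil}$. Thus $|\Sigma|\le C\log d$.

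Fix $i$ and $b$ with $P_i(b)>0$, and write $u=u_i$ and $c=u_{i-1}(b)$. Split each of $(u-c)_+$ and $(u-c)_-$ into the following pieces:

- $f^\pm_{\rm large}$, on the set where $|u-c|>\frac1{64}$;
- $f^\pm_\sigma$, on the set where $\sigma<|u-c|\le2\sigma$, for each $\sigma\in\Sigma$;
- $f^\pm_{\rm small}$, on the set where $|u-c|\le\sigma_0$.

Since $\Delta_i$ annihilates constants, $|\Delta_iu(b)|$ is at most the sum of $|\Delta_if(b)|$ over all pieces $f$. Note that $u\ge\frac1{32}$ wherever $u\ge c-\frac1{64}$.

**Large increments:** We have $0\le f^+_{\rm large}\le u$ and $0\le c-f^-_{\rm large}\le2u$. Apply (3) to the first function with constant $0$, and to the second with constant $c$. In both cases,
$$|\Delta_if^\pm_{\rm large}(b)|\le(2\Lambda_i)^{1/3}\Big(\mathbf E\big[|\xi_i|\,\mathbf 1\{|\xi_i|>\tfrac1{64}\}\,\big|\,a_{i-1}=b\big]\Big)^{2/3}.$$
By Hölder's inequality, (6) and $\sum_bP_i(b)\le1$, these pieces contribute at most $C\Lambda^{1/3}$ to (5).

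**Small increments:** We have $f^\pm_{\rm small}\le32\sigma_0u$ and $f^\pm_{\rm small}\le\sigma_0$. So (3) gives $|\Delta_if^\pm_{\rm small}(b)|\le C\sigma_0\Lambda_i^{1/3}$. The total contribution is at most $C\sigma_0d^{2/3}\Lambda^{1/3}\le C\Lambda^{1/3}$.

### A.4 Intermediate increments

We treat the pieces $f_\sigma^+$. The pieces $f_\sigma^-$ are handled identically, using the second inequality in (8) in place of the first.

Let $r_{i,\sigma}(b)=\Pr(\sigma<\xi_i\le2\sigma\mid a_{i-1}=b)$. Define a measure on the real line by $\omega_i(I)=\nu_i(u_i\mathbf 1\{u_i\in I\})$. Its mass is $\Lambda_i$.

For each $\sigma$, partition the line into intervals $I$ of length $\sigma/2$, and let $I^*$ be the closed $2\sigma$-neighbourhood of $I$. Each point lies in at most $10$ of the sets $I^*$. If $c\in I$, then $f_\sigma^+\le64\sigma\,u\,\mathbf 1\{u\in I^*\}$ and $B_if_\sigma^+(b)\le2\sigma r_{i,\sigma}(b)$. So (3) gives
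$$|\Delta_if_\sigma^+(b)|\le C\sigma\,\omega_i(I^*)^{1/3}\,r_{i,\sigma}(b)^{2/3}. \tag{9}$$

Fix $(i,\sigma,I)$ and abbreviate $r=r_{i,\sigma}$. With sums over states whose value $u_{i-1}$ lies in $I$, define
$$\alpha=\sum_bP_i(b)r(b),\qquad\beta=\sum_{b,\tilde b}P_i(b)P_i(\tilde b)\min\{r(b),r(\tilde b)\}.$$
We claim that
$$\sum_bP_i(b)\,r(b)^{2/3}\le2\,\alpha^{1/3}\beta^{1/3}. \tag{10}$$
To see this, let $m(t)=\sum_bP_i(b)\mathbf 1\{r(b)>t\}$. Then $\int m=\alpha$, $\int m^2=\beta$, and the left side of (10) is $\frac23\int_0^\infty t^{-1/3}m(t)\,dt$. We may assume $\alpha>0$. Split the integral at $t_0=\alpha^2/\beta$. By Cauchy–Schwarz, the part below $t_0$ is at most $(3t_0^{1/3}\beta)^{1/2}=\sqrt3\,(\alpha\beta)^{1/3}$. The part above is at most $t_0^{-1/3}\alpha=(\alpha\beta)^{1/3}$. This proves (10).

By (9), (10) and Hölder's inequality, the pieces $f_\sigma^+$ contribute to (5) at most
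$$C\Big(\sum\omega_i(I^*)\Big)^{1/3}\Big(\sum\sigma^2\alpha\Big)^{1/3}\Big(\sum\sigma\beta\Big)^{1/3},$$
where all three sums run over $(i,\sigma,I)$. The first sum is at most $10|\Sigma|\Lambda$. The second is at most $C$, by (6).

For the third, fix $i$ and a pair $b,\tilde b$, labelled so that $c\le\tilde c$. The pair appears at scale $\sigma$ only if $\tilde c-c\le\sigma/2$. At such a scale, the event $\sigma<U-c\le2\sigma$ implies $U-\tilde c>\sigma/2$. These events are disjoint for different $\sigma$. Summing over the scales at which the pair appears, and using (8),
$$\sum_\sigma\sigma\min\{r_{i,\sigma}(b),r_{i,\sigma}(\tilde b)\}\le2\mathbf E(U-\tilde c)_+\le J_i(b,\tilde b).$$
So the third sum is at most $2$, by (7).

The intermediate increments therefore contribute at most $C(\Lambda\log d)^{1/3}$. This proves (5) and the lemma. ∎

## B Proof of achievability

The construction is a recursive amplifier, in the tradition of Valiant (1984) and Braverman, Garg and Zamir (2021). It runs a random walk in which only a few positions may move at any time. Only those positions need their own copy of the memory used for a subtree.

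**The amplifier:** Let $R$ be large, and set
$$n=d^R,\qquad D=\lfloor2\theta^{-R}\rfloor+1,\qquad K=\lceil4D^3/n\rceil .$$
Since $D\le3\theta^{-R}$ and $d\theta^2>1$, we have $2D^2\le n$ for large $R$. Then
$$K\le2D,\qquad K\le\lceil108\,(d\theta^3)^{-R}\rceil .$$

Partition the interior of $\{-D,\dots,D\}$ into at most $\lceil2D/K\rceil\le4D/K$ groups, each of size at most $K$. A walker starts at $0$ and reads bits $y_1,\dots,y_n\in\{\pm1\}$. At each step one group is *active*. The walker adds $y_t$ to its position if it is in the active group, and otherwise stays put. We cycle through the groups $D^2$ times, which takes at most $4D^3/K\le n$ steps, and ignore any remaining bits. Let $Y$ be the final position, and let $g(y)=\operatorname{sgn}Y$, with $\operatorname{sgn}0=1$.

**Lemma 14.** *For independent uniform bits, $\sum_t\mathbf E[g(y)y_t]\ge D/2$.*

*Proof.* Whether $y_t$ is used depends only on earlier bits, and an unused bit does not affect $g$. So the sum equals $\mathbf E[g(y)Y]=\mathbf E|Y|\ge\mathbf EY^2/D$.

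Let $p=\Pr(|Y|=D)$, so that $\mathbf EY^2\ge pD^2$. Also $\mathbf EY^2$ is the expected number of moves. A walker that is never absorbed at $\pm D$ moves at least once in each cycle, so $\mathbf EY^2\ge(1-p)D^2$. Hence $\mathbf EY^2\ge D^2/2$. ∎

**The recursion:** For a fixed $\delta>0$, we build randomized estimators for trees of height $0,R,2R,\dots$, each satisfying $\mathbf E[\text{output}\mid X_\rho]=\delta X_\rho$. At height $0$, output the leaf with probability $\delta$ and a uniform bit otherwise.

At height $jR$, let $X_1,\dots,X_n$ be the spins $R$ levels below the root. Let $y_t$ be the estimate of $X_t$ produced by an independent copy of the previous estimator. Draw a uniform sign $\epsilon$ and compute $\epsilon g(\epsilon y)$. The resulting channel from the root is symmetric. In terms of the Fourier coefficients of $g$, its correlation is
$$\sum_{|Q|\text{ odd}}\hat g(Q)\,\delta^{|Q|}\,\mathbf E\Big[X_\rho\prod_{t\in Q}X_t\Big]\ \ge\ \frac{\theta^RD}{2}\,\delta-2^n\delta^3 ,$$
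by Lemma 14. Since $\theta^RD/2>1$, this is at least $\delta$ for a small enough $\delta=\delta(d,\theta,R)>0$. Replacing the output by a uniform bit with a suitable probability makes the correlation exactly $\delta$.

**The width:** Fix all the coins in advance. While the subtree of $X_t$ is being read, the state is either an inactive position, or an active position together with a state of the smaller estimator. So the widths satisfy $w_0\le2$ and $w_j\le Kw_{j-1}+2D+1$. Therefore
$$w_j\le(2D+3)(j+1)K^j .$$
If $d\theta^3>1$, then $K=1$ for large $R$. If $d\theta^3\le1$ and $jR\le h$, then $K^j\le109^{h/R}(d\theta^3)^{-h}$, and we choose $R$ so that $109^{1/R}<e^{\eta}$.

**The accuracy:** We use the following theorem of Yu and Polyanskiy (2024). Fix $\delta>0$, and observe the spins at depth $r$ through independent binary symmetric channels of correlation $\delta$. Then the optimal advantage converges to $\mathrm{Adv}^*$ as $r\to\infty$.

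*Proof of Theorem 4.* Choose $R$ and $\delta$ as above. Choose $r_0$ so that the noisy advantage is at least $\mathrm{Adv}^*-\eta$ for all $r\ge r_0$. If $h<r_0$, store every leaf and apply BP.

Otherwise write $h=r+jR$ with $r_0\le r<r_0+R$. Run the estimator on each of the $d^r$ subtrees of height $jR$, store the outputs, and apply the optimal rule to them. This multiplies the width by at most $2^{d^{r_0+R}}$, which does not depend on $h$. Averaged over the coins, the advantage is at least $\mathrm{Adv}^*-\eta$. Some fixed choice of the coins does at least as well. ∎
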